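# Necessary and sufficient condition for null controllability in many-server heavy traffic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atar and Shaikhet (2009) proved that a many-server network with a throughput sub-optimal fluid model is weakly null controllable, and asked about the converse. Shaikhet (2015) proved the converse for two classes or two stations. We show that it fails for all larger numbers of classes and stations, and we find the exact condition. A network with resource pooling is weakly null controllable if and only if its static allocation problem becomes subcritical when all service rates are shifted by a large constant and the arrival rates are adjusted accordingly. Equivalently, a polynomial attached to some cycle of the class–station graph has a negative leading coefficient. Neither uniqueness of the fluid allocation nor a tree structure is needed, and nonpreemptive policies suffice. Under the standard assumptions, the positive roots of the same polynomials decide whether the queues can be removed after a finite delay.

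## 1. Introduction

A parallel queueing network with many servers may be critically loaded and still be run so that, on bounded time intervals, its buffers are almost always empty. This paper determines when that is possible.

The network has $I$ customer classes and $J$ stations of exponential servers, with service rates $\mu_{ij}$. Arrival rates and station sizes grow with $n$, in the regime of Halfin and Whitt [5]. The system starts near a static fluid allocation that serves all arrivals and occupies all servers. The usual hypotheses, going back to Harrison and López [6], are that this allocation is unique and that the activities it uses form a tree.

Null controllability was discovered by Atar, Mandelbaum and Shaikhet [2]. If a closed simple path $p$ has negative signed weight $\mu(p)$, their policies keep the buffers empty on $[\varepsilon,T]$ with probability tending to one. They treated nonpreemptive policies for $I=J=2$. Atar and Shaikhet [3] introduced throughput sub-optimality, which amounts to $\mu(p)<0$ for a closed or an open simple path. They showed that it gives a weak form of null controllability under preemptive policies. They left open both the converse and the nonpreemptive case. Stolyar and Tezcan [9] showed that the effect does not survive in steady state.

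The closest work is that of Shaikhet [8], whose Theorem 2.4 proves the converse when $I=2$ or $J=2$. For larger networks, Theorem 4.3 of [8] needs additional conditions on the paths with $\mu(p)=0$.

We settle the general case. The weight $\mu(p)$ turns out to be just one coefficient of a polynomial $P_p(\theta)$, and what matters is the sign of $P_p$ at infinity (Theorem 2.4). With two classes or two stations, $P_p$ has degree at most one, and we recover the theorem of [8] without its uniqueness and tree hypotheses. For all $I,J\ge3$ there are throughput optimal models that are null controllable, even in the strong sense of [2] (Corollary 2.5). Theorem 4.1 then characterizes both the weak and the strong property when a finite initial delay is allowed.

Several ideas come from earlier work. The identity in Lemma 3.3 is a relative of Atar's integral formula for treelike networks [1, Theorem 2]. Linear programming over rational functions ordered at infinity is due to Jeroslow [7]. The use of open paths in short bursts comes from [3]. Keeping a nonbasic activity heavily populated at all times comes from the nonpreemptive policy of [2].

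Section 2 states the main result and Section 3 proves it, with one construction deferred to the Appendix. Section 4 treats delays. Section 5 discusses the hypotheses and what remains open.

*Notation.* We write $\|\cdot\|$ for the sum of the absolute values of the entries, $e$ for a vector of ones, and $e_i$, $e_{ij}$ for unit vectors and matrices. Also, $D=d/dt$ and $f*g(t)=\int_0^tf(t-s)g(s)\,ds$. For real rational functions of $\theta$, the relation $R\succ R'$ means that $R(\theta)>R'(\theta)$ for all large $\theta$. This is a total order.

## 2. The model and the main result

### 2.1. Original model

Let $\mathcal I=\{1,\dots,I\}$, $\mathcal J=\{I+1,\dots,I+J\}$ and $\mathcal E=\mathcal I\times\mathcal J$. In the $n$th system, station $j$ has $N^n_j$ servers. Arrivals are given by $A^n_i(t)=A_i(\lambda^n_it)$, where $A_i$ is a renewal process whose interarrival times are positive, with mean one and finite (possibly zero) variance. Services are driven by Poisson processes $S^n_{ij}$ of rates $\mu^n_{ij}\ge0$. All these processes are independent. The set of *activities* $\mathcal E_a=\{(i,j):\mu^n_{ij}>0\}$ does not depend on $n$.

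Let $\Psi^n_{ij}$ count the class-$i$ customers in service at station $j$. The head counts, queue lengths and numbers of idle servers are

$$X^n_i(t)=X^n_i(0)+A^n_i(t)-\sum_jS^n_{ij}\Big(\int_0^t\Psi^n_{ij}(s)\,ds\Big),\tag{2.1}$$

$$Y^n_i=X^n_i-\sum_j\Psi^n_{ij},\qquad Z^n_j=N^n_j-\sum_i\Psi^n_{ij},\tag{2.2}$$

with $X^n(0)$ deterministic.

As in [8], a *scheduling control policy* (SCP) is any right-continuous $\mathbb Z_+^{\mathcal E}$-valued process $\Psi^n$ that vanishes off $\mathcal E_a$ and makes $Y^n,Z^n\ge0$. It may anticipate the future. We call an SCP *nonpreemptive* if it never interrupts a service and uses only past arrivals and departures. As in [2], the policy chooses the placement of the initial customers.

### 2.2. Static fluid model and cycle polynomials

**Assumption 2.1.** There are numbers $\lambda_i,\nu_j>0$, rates $\mu_{ij}\ge0$ that are positive exactly on $\mathcal E_a$, and a matrix $\psi^*\ge0$ supported on $\mathcal E_a$, such that

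$$\sum_j\mu_{ij}\psi^*_{ij}=\lambda_i,\qquad\sum_i\psi^*_{ij}=\nu_j.\tag{2.3}$$

With $x^*_i=\sum_j\psi^*_{ij}$ and some constant $c$,

$$\|\lambda^n-n\lambda\|+n\|\mu^n-\mu\|+\|N^n-n\nu\|+\|X^n(0)-nx^*\|\le c\sqrt n.\tag{2.4}$$

The pairs with $\psi^*_{ij}>0$ are *basic*. They form the edge set $\mathcal E_{ba}$ of a graph $\mathcal G_{ba}$ on $\mathcal I\cup\mathcal J$, which has no isolated vertex.

Call $\psi\ge0$ *feasible* if it is supported on $\mathcal E_a$ and satisfies $\sum_j\mu_{ij}\psi_{ij}=\lambda_i$ and $\sum_i\psi_{ij}\le\nu_j$. The model is *critically loaded* if every feasible $\psi$ fills every station. The next condition is the standard one, assumed in [2, 8]. We use it only where stated.

**Assumption 2.2.** The only feasible matrix is $\psi^*$, and $\mathcal G_{ba}$ is a tree.

The model is *throughput optimal* if $\sum_{ij}\mu_{ij}\psi_{ij}\le e\cdot\lambda$ for every $\psi\in\mathbb R_+^{\mathcal E}$ with row sums at most $x^*$ and column sums at most $\nu$. Otherwise it is *throughput sub-optimal*.

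For $\theta>0$, define the *shifted load*

$$\rho(\theta)=\min\Big\{\rho:\ \psi\in\mathbb R_+^{\mathcal E},\ \sum_j(\mu_{ij}+\theta)\psi_{ij}=\lambda_i+\theta x^*_i\ \ \forall i,\ \sum_i\psi_{ij}\le\rho\nu_j\ \ \forall j\Big\}.$$

All pairs are allowed here, including those that are not activities. The choice $\psi=\psi^*$ shows that $\rho(\theta)\le1$.

**Definition 2.3.** A *cycle* is a sequence $p=(j_1,i_1,\dots,j_k,i_k)$ of distinct stations and classes, with $k\ge2$, such that every $(i_r,j_r)$ is basic. Set $j_{k+1}=j_1$, $\alpha_r=\mu_{i_rj_r}$, $\beta_r=\mu_{i_rj_{r+1}}$ and

$$P_p(\theta)=\prod_{r=1}^k(\theta+\alpha_r)-\prod_{r=1}^k(\theta+\beta_r).$$

The cycle is *closed* if every $(i_r,j_{r+1})$ is an activity, and *open* otherwise. It is *gainful* if $P_p\prec0$.

Suppose that $\mathcal G_{ba}$ is a tree. Each pair $(i,j)\notin\mathcal E_{ba}$ determines a cycle, namely the tree path from $j_1=j$ to $i_k=i$. These cycles are the closed and open *simple paths* of [3, 8].

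For a cycle $p$, put

$$s_m(p)=(-1)^{m-1}\sum_r(\alpha_r^m-\beta_r^m),\qquad m\ge1.$$

Then $s_1(p)$ is the weight $\mu(p)$ of [3, 8]. For large $\theta$,

$$\log\prod_r\frac{\theta+\alpha_r}{\theta+\beta_r}=\sum_{m\ge1}\frac{s_m(p)}{m\theta^m}.$$

Hence, if $s_m(p)$ is the first nonzero term of the sequence,

$$P_p(\theta)\sim\frac{s_m(p)}m\,\theta^{k-m}\qquad(\theta\to\infty).\tag{2.5}$$

### 2.3. The main result

Let $\tau\ge0$. The model is *null controllable after $\tau$* if some sequence of SCPs satisfies

$$\mathbb P\big(Y^n=0\text{ on }[\tau+\varepsilon,T]\big)\to1\qquad\text{for all }\varepsilon>0,\ T>\tau.\tag{2.6}$$

It is *weakly null controllable after $\tau$* if some sequence satisfies

$$\int_\tau^T1\{Y^n(t)\ne0\}\,dt\to0\quad\text{in probability, for all }T>\tau.\tag{2.7}$$

We omit the words "after $\tau$" when $\tau=0$.

**Theorem 2.4.** *Let Assumption 2.1 hold, with $I$ and $J$ arbitrary. The following are equivalent.*

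1. *For some $T>0$ and some sequence of SCPs, $\int_0^T1\{e\cdot X^n(t)\ge e\cdot N^n\}\,dt\to0$ in probability.*
2. *Some cycle is gainful.*
3. *$\rho(\theta)<1$ for all large $\theta$.*
4. *Some sequence of nonpreemptive SCPs satisfies $\mathbb P(e\cdot X^n<e\cdot N^n\text{ on }[\varepsilon,T])\to1$ for all $0<\varepsilon<T$.*

*If $\mathcal G_{ba}$ is connected, they are also equivalent to:*

5. *The model is weakly null controllable.*

*In the connected case, (5) can be achieved by nonpreemptive SCPs, and so can null controllability if some closed cycle is gainful. If $\mathcal G_{ba}$ is a tree, it is enough to consider simple paths in (2).*

Statement (1) is the hypothesis of [8, Theorem 2.4]. The next result compares the criterion with throughput sub-optimality.

**Corollary 2.5.** *Let $d=\min\{I,J\}$.*

*(a) For a critically loaded model, statements (1)–(4) hold if and only if, for some cycle $p$, the list $s_1(p),\dots,s_{d-1}(p)$ has a first nonzero entry and that entry is negative. For $d\le2$, this is equivalent to throughput sub-optimality.*

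*(b) For all $I,J\ge3$, some throughput optimal model satisfying Assumption 2.2 is null controllable.*

**Example.** Take classes $1,2,3$, stations $4,5,6$, and

$$\mu=\begin{pmatrix}2&1&0\\0&2&5\\5&0&7\end{pmatrix},\qquad\psi^*=\begin{pmatrix}1&0&0\\0&1&1\\1&0&1\end{pmatrix}.$$

Then $\lambda=(2,7,12)$, $\nu=(2,1,2)$ and $x^*=(1,2,2)$. The graph $\mathcal G_{ba}$ is the path $p=(5,2,6,3,4,1)$, and the nonbasic activity $(1,5)$ closes it.

Let $y=(25,14,10)$ and $z=(50,28,70)$. Then $y_i\mu_{ij}\le z_j$, with equality exactly on $\mathcal E_{ba}$, and $y\cdot\lambda=z\cdot\nu=268$. So a feasible matrix fills every station and uses only basic pairs. This forces it to equal $\psi^*$, and Assumption 2.2 holds.

Next let $a=(1,2,4)$ and $b=(1,0,3)$. Then $\mu_{ij}\le a_i+b_j$ and $a\cdot x^*+b\cdot\nu=21=e\cdot\lambda$. So the model is throughput optimal. Nevertheless,

$$P_p(\theta)=(\theta+2)^2(\theta+7)-(\theta+1)(\theta+5)^2=3-3\theta,$$

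and the model is null controllable by Theorem 2.4.

## 3. Proof of Theorem 2.4

### 3.1. Intuition and preparations

Throughput optimality says that the total population cannot be made to fall at a positive rate at time zero. A decrease of order $t^2$, or of a higher order, is still possible. Any such decrease can be amplified until it dominates the noise.

**Example (cont.).** Using the cycle $p$ moves the state in the direction $(1,-3,2)$, which preserves total mass. For small $\delta>0$, the state $x^*+\delta(1,-3,2)$ admits the allocation

$$\begin{pmatrix}1+\delta&0&0\\0&1&1-3\delta\\1-\delta&0&1+3\delta\end{pmatrix},$$

whose throughput is $21+3\delta$. Thus the key deterministic result of [8], its Theorem 3.4, does not extend to $I=J=3$.

All orders can be handled together. A perturbation $\psi^*+e^{\theta t}V$ obeys the fluid equations with empty buffers exactly when

$$\sum_j(\theta+\mu_{ij})V_{ij}=0,\qquad i\in\mathcal I.\tag{3.1}$$

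The proof has three parts.

- For large $\theta$, either a solution of (3.1) frees capacity at every station, or dual prices rule this out (Section 3.2).
- Inverse Laplace transforms of the prices give a lower bound on $e\cdot X^n$ that holds for all policies at once (Section 3.3).
- A solution of (3.1) gives a deterministic plan, which the network can follow on the scale $n^{3/4}$ (Section 3.4).

### 3.2. Prices and exchanges

A *price system* is a family of rational functions $y_i,z_j\succ0$ such that

$$c_{ij}:=z_j-(\theta+\mu_{ij})y_i\succeq0\ \text{ on }\mathcal E,\qquad c_{ij}=0\ \text{ on }\mathcal E_{ba}.\tag{3.2}$$

**Lemma 3.1.** *(a) A price system exists if and only if no cycle is gainful.*

*(b) Let $\mathcal G_{ba}$ be a tree. There are polynomials $y_i,z_j$, positive on $[0,\infty)$, such that $c_{ij}=0$ on $\mathcal E_{ba}$ and*

$$c_{ij}=\frac{z_jP_p}{\prod_r(\theta+\alpha_r)}\tag{3.3}$$

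*for every other pair, where $p$ is the simple path of $(i,j)$. In particular, if no simple path is gainful, then no cycle is.*

*Proof.* Whenever $c_{ij}=0$ on $\mathcal E_{ba}$, every cycle satisfies

$$\prod_r\frac{z_{j_{r+1}}}{(\theta+\beta_r)y_{i_r}}=\prod_r\frac{\theta+\alpha_r}{\theta+\beta_r}.\tag{3.4}$$

For a price system, each factor on the left is $\succeq1$. Hence $P_p\succeq0$.

The converse is the usual shortest-path argument. Draw an arc $i\to j$ with gain $\theta+\mu_{ij}$ for every pair, and an arc $j\to i$ with the reciprocal gain for every basic pair. Gains multiply along walks. If no cycle is gainful, every closed walk has gain $\preceq1$.

So, among the walks ending at a given vertex, including the empty walk, one has the largest gain. Call this gain $y_i$ or $z_j$. Appending an arc gives $z_j\succeq(\theta+\mu_{ij})y_i$ for all pairs, and the reverse inequality for basic pairs. This proves (a).

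For (b), assign to one vertex the value $\prod_{\mathcal E_{ba}}(\theta+\mu_{ij})$. Propagate it along the tree by the rule $z_j=(\theta+\mu_{ij})y_i$. Every value is then a product of factors $\theta+\mu_{ij}$ with $\mu_{ij}>0$. For a simple path, all factors on the left of (3.4) except the last equal one. This gives (3.3). $\square$

Call a matrix of rational functions *balanced* if it satisfies (3.1). Call a function *elementary* if it is a positive constant times a product of integer powers of the functions $\theta+\mu_{ij}$, $(i,j)\in\mathcal E$. An elementary polynomial has nonnegative coefficients and real nonpositive roots.

**Lemma 3.2.** *For every cycle $p$ there are a balanced polynomial matrix $V$ and elementary polynomials $R_j$ with*

$$\sum_iV_{ij}=P_pR_j,\qquad j\in\mathcal J,\tag{3.5}$$

*and with the following properties.*

*(a) If $p$ is gainful, then $V_{ij}\succeq0$ off $\mathcal E_{ba}$.*

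*(b) If $\mathcal G_{ba}$ is connected, then off $\mathcal E_{ba}$ the entries of $V$ are elementary at the pairs $(i_r,j_{r+1})$ and zero elsewhere.*

*Proof.* The exchange

$$E(i;j,j')=-e_{ij}+\frac{\theta+\mu_{ij}}{\theta+\mu_{ij'}}\,e_{ij'}$$

is balanced. Put $\pi_0=1$, $\pi_r=\prod_{l\le r}(\theta+\alpha_l)/(\theta+\beta_l)$ and

$$V^p=\sum_{r=1}^k\pi_{r-1}E(i_r;j_r,j_{r+1}).\tag{3.6}$$

All column sums of $V^p$ vanish, except the one at $j_1$. That one equals $\pi_k-1=P_p/\prod_r(\theta+\beta_r)$.

For $j\ne j_1$ we choose a balanced matrix $W^j$ with column sum $1$ at $j_1$, column sum $-\sigma_j$ at $j$, and all other column sums zero, where $\sigma_j$ is elementary. If $\mathcal G_{ba}$ is connected, chain exchanges as in (3.6) along a basic path from $j$ to $j_1$, and normalize. Then $W^j$ is supported on $\mathcal E_{ba}$. Otherwise, normalize $E(i;j,j_1)$ for some basic pair $(i,j)$. In both cases the entries off $\mathcal E_{ba}$ are $\succeq0$.

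With $\sigma_{j_1}=1$, the matrix

$$JV^p+(1-\pi_k)\sum_{j\ne j_1}W^j$$

has column sums $(\pi_k-1)\sigma_j$ and satisfies (a) and (b). Multiply it by a high power of $\prod_{\mathcal E}(\theta+\mu_{ij})$ to obtain $V$. $\square$

### 3.3. The key estimate

Fix $T,K>0$ and let $\kappa_n=1-Kn^{-1/2}$. Let $\Omega^n=\Omega^n(T,K)$ be the event that, for all $i$ and $j$,

$$\sup_{t\le2T}|A^n_i(t)-n\lambda_it|\le C_0\sqrt n,\qquad\sup_{r\le4n\nu_jT}|S^n_{ij}(r)-\kappa_n\mu_{ij}r|\le\sqrt n.$$

By (2.4) and the functional central limit theorem [4, Theorem 14.6], we can choose $C_0$, independent of $K$, so that the arrival conditions hold with probability at least $1/2$ for large $n$.

For an activity, the process $n^{-1/2}(S^n_{ij}(ns)-\kappa_n\mu_{ij}ns)$ has drift $\sqrt n(\mu^n_{ij}-\mu_{ij})+K\mu_{ij}$, which is bounded in $n$. Every subsequence therefore has a further subsequence along which the process converges in law to a nondegenerate Brownian motion with drift. Such a motion stays in $(-1,1)$ on a bounded interval with positive probability. By independence,

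$$\liminf_n\mathbb P(\Omega^n)>0.\tag{3.7}$$

Given any SCP, define for $t\le T$

$$(x,u,q,w)(t)=n^{-1/2}\big(X^n-nx^*,\ \Psi^n-n\psi^*,\ Y^n,\ Z^n\big)(t/\kappa_n),$$

and let $\hat N=n^{-1/2}(N^n-n\nu)$. Then $q,w\ge0$. Moreover, $u_{ij}\ge0$ off $\mathcal E_{ba}$, $u_{ij}=0$ off $\mathcal E_a$, and

$$x_i=q_i+\sum_ju_{ij},\qquad\hat N_j=w_j+\sum_iu_{ij}.\tag{3.8}$$

On $\Omega^n$, for large $n$, equations (2.1) and (2.3) give

$$x_i(t)+\sum_j\mu_{ij}\int_0^tu_{ij}(s)\,ds=K\lambda_it+\epsilon_i(t),\qquad|\epsilon_i(t)|\le c+C_0+J+T\|\lambda\|.\tag{3.9}$$

Here we used $\sqrt n(\kappa_n^{-1}-1)=K/\kappa_n\in[K,K+1]$. The bound on $\epsilon_i$ depends on neither $K$ nor the policy.

**Lemma 3.3.** *Let $f_i,g_j$ be smooth functions on $[0,T]$, and put $h_{ij}=g_j-f_i'-\mu_{ij}f_i$. On $\Omega^n$, for large $n$, every SCP satisfies, for all $t\le T$,*

$$\sum_if_i(0)x_i(t)+\sum_if_i'*q_i(t)=\sum_jg_j*w_j(t)+\sum_{ij}h_{ij}*u_{ij}(t)+K\sum_i\lambda_i\int_0^tf_i+r(t).\tag{3.10}$$

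*Here $|r|\le C_1$, with $C_1$ independent of $K$, $n$ and the policy.*

*Proof.* The operator $\varphi\mapsto f_i(0)\varphi+f_i'*\varphi$ sends $\int_0^\cdot u$ to $f_i*u$. Apply it to (3.9) and sum over $i$. By (3.8), the left side becomes

$$\sum_if_i(0)x_i+\sum_if_i'*q_i+\sum_jg_j*(\hat N_j-w_j)-\sum_{ij}h_{ij}*u_{ij}.$$

This gives (3.10) with $r=\sum_i(f_i(0)\epsilon_i+f_i'*\epsilon_i)-\sum_jg_j*\hat N_j$. $\square$

**Lemma 3.4.** *Given a price system, there are smooth functions $f_i,g_j$ on $[0,\infty)$ and $t_0\in(0,1]$ such that $f_i(0)=1$, $h_{ij}\equiv0$ on $\mathcal E_{ba}$, and*

$$f_i\ge\tfrac12,\qquad f_i'\le0,\qquad g_j\ge0,\qquad h_{ij}\ge0\qquad\text{on }[0,t_0].$$

*If $c_{ij}\succ0$ for all $(i,j)\notin\mathcal E_{ba}$, then the $h_{ij}$ for these pairs, and all the $g_j$, can be taken strictly positive on $(0,t_0]$.*

*Proof.* Divide the prices by the $\succ$-largest of the functions $\theta y_i$. Since $z_j-\theta y_i=c_{ij}+\mu_{ij}y_i\succeq0$ for every pair, we obtain

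$$\theta y_i\preceq1\preceq z_j.$$

Every vertex lies on a basic pair, and on such a pair $z_j/(\theta y_i)=1+\mu_{ij}/\theta$. Hence $\theta y_i\to1$ and $z_j\to1$ as $\theta\to\infty$.

A rational function $R=\sum_{m\ge0}r_m\theta^{-m-1}$ is the Laplace transform of the entire function $\sum_mr_mt^m/m!$. If $R\succ0$, the first nonzero $r_m$ is positive. The entire function is then positive for small $t>0$.

Let $f_i$ and $g_j$ have transforms $y_i$ and $z_j-1$. Then $f_i(0)=1$, while $-f_i'$ and $h_{ij}$ have transforms $1-\theta y_i$ and $c_{ij}$. This proves the first assertion. Under the additional hypothesis, $z_j-\theta y_i\succ0$ for every pair, so $z_j-1\succ0$. This proves the second. $\square$

**Proposition 3.5.** *Suppose that no cycle is gainful. There is $t_0>0$ with the following property. For all $\varepsilon\in(0,t_0)$ and $M>0$, there are events $\Omega^n$ with $\liminf_n\mathbb P(\Omega^n)>0$ on which, for large $n$, every SCP satisfies*

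$$e\cdot Y^n(t)\ge e\cdot X^n(t)-e\cdot N^n\ge M\sqrt n,\qquad t\in[\varepsilon,t_0].$$

*Proof.* Use Lemmas 3.1(a) and 3.4, and take $T=t_0$ in Lemma 3.3. The signs of the terms in (3.10) give

$$e\cdot x(t)\ge\tfrac12Kt\,e\cdot\lambda-C_1,\qquad t\le t_0.$$

Choose $K$ so that the right side is at least $M+c$ for $t\ge\varepsilon/2$. For large $n$, $t\in[\varepsilon,t_0]$ implies $\kappa_nt\in[\varepsilon/2,t_0]$. Since $e\cdot x^*=e\cdot\nu$, the claim follows from (2.4) and (3.7). $\square$

### 3.4. Following a deterministic plan

**Definition 3.6.** A *plan* on $[0,T]$ or $[0,\infty)$ is a pair of $C^1$ functions $(v,q)$, with values in $\mathbb R^{\mathcal E}\times\mathbb R_+^I$ and vanishing at zero, such that:

- (P1) $q_i'+\sum_j(v_{ij}'+\mu_{ij}v_{ij})=0$ for every $i$.
- (P2) $v_{ij}'+\mu_{ij}v_{ij}\ge0$ on $\mathcal E_a\setminus\mathcal E_{ba}$, and $v_{ij}\ge0$ off $\mathcal E_a$.
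- (P3) $w_j:=-\sum_iv_{ij}\ge0$ for every $j$.

An entry $v_{ij}$ off $\mathcal E_a$ represents waiting class-$i$ customers together with as many idle servers at station $j$. The total planned queue is therefore

$$\bar q_i=q_i+\sum_{j:(i,j)\notin\mathcal E_a}v_{ij}.$$

**Lemma 3.7.** *For each plan on $[0,T]$ there are nonpreemptive SCPs with the following property. If $H\subset[0,T]$ is compact, and $q=0$ and $\min_jw_j>0$ on $H$, then*

$$\mathbb P(e\cdot X^n<e\cdot N^n\text{ on }H)\to1.$$

*If in addition $\bar q=0$ on $H$, then $\mathbb P(Y^n=0\text{ on }H)\to1$.*

The Appendix contains the proof.

**Proposition 3.8.** *Suppose that a plan on $[0,\infty)$ has $q=0$ and $\min_jw_j>0$ on $(\tau,\infty)$. Then each of the following is achieved by some sequence of nonpreemptive SCPs:*

*(a) $\mathbb P(e\cdot X^n<e\cdot N^n\text{ on }[\tau+\varepsilon,T])\to1$ for all $\varepsilon>0$ and $T>\tau$;*

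*(b) property (2.6), provided $v$ vanishes off $\mathcal E_a$;*

*(c) property (2.7), provided $\mathcal G_{ba}$ is connected.*

*Proof.* It suffices to treat a fixed horizon $T=m$ and a fixed tolerance $1/m$. One then uses, in the $n$th system, the policy with index $m_n$, where $m_n\to\infty$ slowly enough. Parts (a) and (b) thus follow from Lemma 3.7.

For (c), we concentrate the planned queues in short bursts. For $(i,j)\notin\mathcal E_a$, take a basic path from $i$ to $j$. Let $\Gamma^{ij}$ have entry $1$ at $(i,j)$, entries $-1,+1,\dots,-1$ along the path, and zeros elsewhere. Its row and column sums vanish. Put $\Gamma(t)=\sum_{(i,j)\notin\mathcal E_a}v_{ij}(t)\Gamma^{ij}$.

Fix $\varepsilon>0$. Let $\zeta$ be smooth and $[0,1]$-valued, equal to $0$ on $[0,\tau+\varepsilon]$ and to $1$ on $[\tau+2\varepsilon,\infty)$. Let $\chi\ge0$ be smooth and $1$-periodic, with mean one, and positive on at most a fraction $\varepsilon$ of each period. Choose a basic pair $(i,j(i))$ for each $i$. For $\delta\in(0,1)$, set

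$$\tilde v=v+\zeta(t)\big(\chi(t/\delta)-1\big)\Gamma+\sum_i\xi_i\,e_{i,j(i)},$$

where

$$\xi_i'+\mu_{i,j(i)}\xi_i=-\zeta(t)\big(\chi(t/\delta)-1\big)\sum_j\mu_{ij}\Gamma_{ij},\qquad\xi_i(0)=0.$$

The pair $(\tilde v,q)$ satisfies (P1), because $\Gamma$ has zero row sums. It satisfies (P2), because nonbasic activities are unchanged and $\tilde v_{ij}=(1-\zeta+\zeta\chi(t/\delta))v_{ij}$ off $\mathcal E_a$.

The function $\chi-1$ has a bounded primitive. Integration by parts therefore gives $\sup_{[0,T]}\|\xi\|=O(\delta)$. Also, $\xi=0$ on $[0,\tau+\varepsilon]$. Since $\Gamma$ has zero column sums, (P3) holds on $[0,T]$ for small $\delta$, strictly on $[\tau+\varepsilon,T]$.

The new plan has $\bar q=0$ on the compact set $H=\{t\in[\tau+2\varepsilon,T]:\chi(t/\delta)=0\}$. The measure of $[\tau,T]\setminus H$ is at most $(T+3)\varepsilon$. Lemma 3.7 completes the proof. $\square$

### 3.5. Finalizing the proof

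*(2) is equivalent to (3).* Suppose that $p$ is gainful, and take $V$ from Lemma 3.2. For each large $\theta$ and a small enough $\delta>0$, the matrix $\psi^*+\delta V(\theta)$ is admissible in the definition of $\rho(\theta)$ and leaves spare capacity at every station. So $\rho(\theta)<1$.

If no cycle is gainful, take a price system. For large $\theta$, every admissible $(\psi,\rho)$ satisfies

$$\rho\,z\cdot\nu\ge\sum_{ij}z_j\psi_{ij}\ge\sum_iy_i(\lambda_i+\theta x^*_i)=\sum_{ij}z_j\psi^*_{ij}=z\cdot\nu.\tag{3.11}$$

So $\rho(\theta)=1$.

*Each of (1), (4) and (5) implies (2).* Clearly (4) implies (1). If (2) fails, Proposition 3.5 rules out both (1) and (5).

*(2) implies the remaining assertions.* For a polynomial $H$ and $t>0$,

$$H(D)\big(t^\gamma e^{\theta_0t}\big)=e^{\theta_0t}\sum_l\binom\gamma lH^{(l)}(\theta_0)\,t^{\gamma-l}.\tag{3.12}$$

Let $p$ be gainful, and take $V$ from Lemma 3.2. Choose an integer $\gamma$ larger than the degrees of all entries of $V$. If $H\succ0$, then (3.12) is positive for all $t>0$ once $\theta_0$ is large. Choose one $\theta_0$ that works for the polynomials $-P_pR_j$, and for the nonzero polynomials among $V_{ij}$ and $(\theta+\mu_{ij})V_{ij}$ with $(i,j)\notin\mathcal E_{ba}$. Then

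$$v=V(D)\big(t^\gamma e^{\theta_0t}\big),\qquad q=0$$

is a plan with $\min_jw_j>0$ on $(0,\infty)$. If $\mathcal G_{ba}$ is connected and $p$ is closed, then $v$ vanishes off $\mathcal E_a$. Now apply Proposition 3.8 with $\tau=0$.

The statement about trees is part of Lemma 3.1(b). This proves Theorem 2.4. $\square$

### 3.6. Comparison with throughput sub-optimality

Part (a) of the next lemma is a version of [3, Theorem 2] without the tree hypothesis.

**Lemma 3.9.** *(a) The model is throughput sub-optimal if and only if $\mu(p)<0$ for some cycle.*

*(b) If the model is critically loaded, then $P_p(0)\ge0$ for every cycle. Under Assumption 2.2 the inequality is strict.*

*(c) If $\mathcal G_{ba}$ is a tree and $P_p(0)>0$ for every closed simple path, then Assumption 2.2 holds.*

*Proof.* (a) Let $\Delta^p=\sum_r(e_{i_rj_{r+1}}-e_{i_rj_r})$. Adding a small multiple $\delta\Delta^p$ to $\psi^*$ preserves nonnegativity and all row and column sums. It changes the throughput by $-\delta\mu(p)$.

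Conversely, let $\psi$ violate throughput optimality. Since $e\cdot x^*=e\cdot\nu$, we may increase its entries until its row and column sums are $x^*$ and $\nu$. Then $\psi-\psi^*$ is a circulation whose negative entries are basic. By flow decomposition it is a positive combination of matrices $\Delta^p$. One of these has $\mu(p)<0$.

(b) An open cycle has $P_p(0)=\prod_r\alpha_r>0$. For a closed cycle, evaluate (3.6) at $\theta=0$. If $P_p(0)\le0$, then $\psi^*+\delta V^p(0)$ is feasible for small $\delta>0$ and differs from $\psi^*$. If $P_p(0)<0$, it does not fill station $j_1$.

(c) Evaluate the polynomials of Lemma 3.1(b) at zero, so that $c_{ij}(0)>0$ off $\mathcal E_{ba}$. For a feasible $\psi$, the chain (3.11) with $\theta=0$ and $\rho=1$ consists of equalities. Hence $\psi$ fills every station and is supported on the tree. Removing leaves one at a time shows that $\psi=\psi^*$. $\square$

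*Proof of Corollary 2.5.* (a) By Lemma 3.9(b), the polynomial of a gainful cycle is not constant. So $m\le k-1\le d-1$ in (2.5). The assertion for $d\le2$ follows from Lemma 3.9(a).

(b) The Example covers $I=J=3$. To enlarge it, add classes served only by station $4$, and stations serving only class $2$. Give each new activity $\mu_{ij}=2$ and $\psi^*_{ij}=1$, and define $\lambda,\nu$ by (2.3). Give each new class $(y_i,a_i)=(25,1)$ and each new station $(z_j,b_j)=(28,0)$. The two verifications in the Example still apply, and $p$ remains closed and gainful. $\square$

**Remark 3.10.** The list in Corollary 2.5(a) cannot be shortened. Let $I=J=d\ge3$, and let the activities be the $2d$ pairs of a single closed cycle $p$. Take $\psi^*=1$ on all of them except $(i_d,j_1)$, which is nonbasic. Let $\alpha_r=r$, and let $-\beta_r$ be the root near $-r$ of $\prod_l(\theta+l)-\delta(1\pm\theta)$, for small $\delta>0$.

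Then $P_p=\delta(1\pm\theta)$. So Assumption 2.2 holds and $s_1(p)=\dots=s_{d-2}(p)=0$. At $\delta=0$ the rates depend only on the class, so every open simple path has positive weight. This persists for small $\delta$. Of the two models, only the one with the minus sign is weakly null controllable.

## 4. Null controllability after a delay

The counterexamples above need an exact equality $\mu(p)=0$. When an initial delay is allowed, the effect persists under perturbation of the rates.

**Theorem 4.1.** *Let Assumptions 2.1 and 2.2 hold.*

*(a) The model is weakly null controllable after some $\tau<\infty$ if and only if $P_p$ has a positive root for some simple path $p$.*

*(b) It is null controllable after some $\tau<\infty$ if and only if $P_p$ has a positive root for some closed simple path $p$.*

*In both cases nonpreemptive SCPs suffice.*

**Example (cont.).** Replace $\mu_{36}$ by $7+\delta$ and $\lambda_3$ by $12+\delta$, where $0<\delta<3$. The four simple paths have weights $\delta$, $4+\delta$, $4+\delta$ and $3-\delta$. So the model is throughput optimal and has no path of weight zero. The closed path has

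$$P_p(\theta)=3-3\theta+\delta(\theta+2)^2.$$

The model is therefore null controllable after a delay exactly when $\delta\le1/4$.

**Corollary 4.2.** *Let Assumptions 2.1 and 2.2 hold, with $\min\{I,J\}=2$. Null controllability, with or without delay, holds if and only if some closed simple path has $\mu(p)<0$.*

*Proof.* Here $P_p=\mu(p)\theta+P_p(0)$ with $P_p(0)>0$. Apply Theorems 2.4 and 4.1(b). $\square$

For these networks the sufficient condition of [2] is thus necessary. Example 2 of [3] is throughput sub-optimal, and its only closed simple path has $P_p=7\theta+16$. It is therefore not null controllable. This confirms the belief, expressed in [3], that throughput sub-optimality does not imply the strong property.

*Proof of Theorem 4.1: sufficiency.* Let $p$ be the simple path of the pair $(i,j)$, and let $\theta_0>0$ be a root of $P_p$ of multiplicity $m$. Take $V$ from Lemma 3.2. Its only nonzero entry off $\mathcal E_{ba}$ is $V_{ij}$, and $R=(\theta+\mu_{ij})V_{ij}$ is elementary.

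*Step 1: spare capacity at large times.* The numbers $\binom{1/2}m$ and $\binom{-1/2}m$ have opposite signs. Choose $\gamma=\pm1/2$ with $\binom\gamma mP_p^{(m)}(\theta_0)<0$, and put $F_0=t^\gamma e^{\theta_0t}$. By (3.12), as $t\to\infty$,

$$R(D)F_0\sim R(\theta_0)\,t^\gamma e^{\theta_0t},\qquad-(P_pR_l)(D)F_0\sim C_l\,t^{\gamma-m}e^{\theta_0t}\quad(l\in\mathcal J),$$

with $C_l>0$. Choose $t_1\ge1$ such that $R(D)F_0>0$ on $[t_1,\infty)$. Let $\zeta\ge0$ be smooth, equal to $0$ on $[0,t_1]$ and to $1$ on $[t_1+1,\infty)$. Solve $R(D)F=\zeta R(D)F_0$ with $F=0$ on $[0,t_1]$.

The roots of $R$ are nonpositive, so $F-F_0$ and its derivatives grow at most polynomially. Hence $v^{(1)}=V(D)F$, with $q=0$, satisfies (P1) and (P2). Its spare capacities $w^{(1)}_l$ vanish on $[0,1]$ and exceed $e^{\theta_0t/2}$ for large $t$. They may be negative in between.

*Step 2: a temporary queue.* In the notation of the proof of Lemma 3.2, take

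$$Q=J,\qquad U=\frac\theta{\theta+\alpha_1}\Big(\sum_{l\ne j_1}W^l-Je_{i_1j_1}\Big),$$

and multiply both by a high power of $\prod_{\mathcal E}(\theta+\mu_{i'l})$. Then $Q$ is an elementary polynomial, $U$ is a polynomial matrix supported on $\mathcal E_{ba}$, and

$$\theta Q\,1\{i'=i_1\}+\sum_l(\theta+\mu_{i'l})U_{i'l}=0,\qquad\sum_{i'}U_{i'l}=-\theta\tilde R_l,$$

with elementary polynomials $\tilde R_l$.

Fix an integer $N>\deg Q+\deg U$. The functions $D\tilde R_l(D)t^N$ are positive for $t>0$. So we can choose $M>0$ with

$$w^{(1)}_l+MD\tilde R_l(D)t^N\ge0\quad\text{on }[0,\infty),\qquad l\in\mathcal J.$$

Let $\eta\ge0$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $L\ge1$, solve $Q(D)G_L=\eta(t/L)\,Q(D)t^N$ with zero initial data. Then $G_L=t^N$ on $[0,L]$.

Up to a constant factor, $G_L$ is obtained from the right side by convolution with finitely many kernels $e^{-at}$, $a\ge0$. The right side vanishes at zero to an order greater than $\deg U$. Therefore $G_L$ and its first $\deg U$ derivatives are bounded by a polynomial in $t$ that does not depend on $L$.

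Now set

$$v=v^{(1)}+MU(D)G_L,\qquad q=M\,Q(D)G_L\,e_{i_1}.$$

This pair satisfies (P1) and (P2), and satisfies (P3) on $[0,L]$. For large $L$, the exponential growth of $w^{(1)}$ makes (P3) strict on $[L,\infty)$. Finally, $q=0$ on $[2L,\infty)$, and $v$ vanishes off $\mathcal E_a$ if $p$ is closed. Proposition 3.8 applies with $\tau=2L$. $\square$

For necessity we use test functions that are eventually constant.

**Lemma 4.3.** *Let $\mathcal H$ be a finite family of polynomials that are positive on $[0,\infty)$. There are $L>0$ and a smooth function $F$ on $[0,\infty)$, equal to $1$ on $[L,\infty)$, such that every $H\in\mathcal H$ satisfies $H(D)F(0)=0$ and $H(D)F>0$ on $(0,\infty)$.*

*Proof.* Each $H=\sum_{l\le m}a_l\theta^l$ of degree $m$ satisfies $H(\theta)\ge\delta\sum_{l\le m}\theta^l$ on $[0,\infty)$, for some $\delta>0$. So, for a large integer $N$ exceeding all the degrees,

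$$H(D)t^N=t^N\sum_la_l\frac{N(N-1)\cdots(N-l+1)}{N^l}\Big(\frac Nt\Big)^l>0,\qquad t>0.$$

Let $\Phi$ be smooth, positive on $(0,\infty)$, equal to $t^N$ on $[0,1/2]$ and to $1$ on $[1,\infty)$. Put $F(t)=\Phi(t/L)$. The display covers $0<t\le L/2$. For $t\ge L/2$ we have $H(D)F=H(0)\Phi(t/L)+O(1/L)$ uniformly, and this is positive for large $L$. $\square$

*Proof of Theorem 4.1: necessity.* Fix $\tau$, and take the polynomials $y_i,z_j,c_{ij}$ of Lemma 3.1(b). By Lemma 3.9(b), a polynomial $P_p$ with no positive root is positive on $[0,\infty)$.

*Part (b).* Suppose that no closed simple path has a positive root. By (3.3), Lemma 4.3 applies to the family consisting of all $y_i$, all $z_j$, and the $c_{ij}$ of the nonbasic activities. Put $f_i=y_i(D)F$ and $g_j=z_j(D)F$. Then $h_{ij}=c_{ij}(D)F$, $f_i(0)=0$, and $f_i'=0$ on $[L,\infty)$.

Take $T=\tau+L+1$. For large $K$, identity (3.10) gives $\sum_if_i'*q_i(T)>0$ on $\Omega^n$. Hence $q\ne0$ somewhere in $[\tau+1,T]$, and $Y^n\ne0$ somewhere in $[\tau+1,2T]$. By (3.7), property (2.6) fails.

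*Part (a).* Suppose that no simple path has a positive root. Then the polynomials $z_j-\theta y_i=c_{ij}+\mu_{ij}y_i$ are positive on $[0,\infty)$ for all pairs. Add them to the family, and define $f_i,g_j$ as before. The function $\phi=\max_i(f_i')^+$ vanishes on $[L,\infty)$, and $g_j-\phi>0$ on $(0,\infty)$.

Let $t_*=\tau+L+1$ and $T=t_*+1$. Choose $K$ with $K\sum_i\lambda_i\int_0^{t_*}f_i\ge C_1+1$, and work on $\Omega^n$. Below, $C$ denotes constants independent of $n$ and of the policy. Set

$$B=\{t\in[\tau,T]:q(t)\ne0\},\qquad\Lambda(t)=1+\int_0^t\Big(e\cdot w+\sum_{(i,j)\notin\mathcal E_{ba}}u_{ij}\Big)ds.$$

We bound the measure $|B|$ from below.

By (3.8), $e\cdot q-e\cdot w=e\cdot x-e\cdot\hat N$. On a tree, the basic entries of $u$ are linear functions of its row sums, its column sums and its other entries. Thus $\|q\|+\|u\|\le C(1+\|x\|+\Lambda')$ almost everywhere. Equation (3.9) and Gronwall's inequality give

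$$\|x(t)\|+\int_0^t\|q\|\,ds\le C\Lambda(t),\qquad t\le T.\tag{4.1}$$

Let $\tilde f_i,\tilde g_j,\tilde h_{ij}$ and $t_0$ come from the strict case of Lemma 3.4, and put $b=t_0/3$. Identity (3.10) for $f_i,g_j$ gives

$$\phi*(e\cdot q-e\cdot w)(t_*)\ge1+\sum_j(g_j-\phi)*w_j(t_*)+\sum_{ij}h_{ij}*u_{ij}(t_*)\ge C^{-1}\Lambda(t_*-b).$$

The left side involves only times in $[\tau,t_*]$, where $e\cdot q-e\cdot w\le0$ outside $B$. So (4.1) yields

$$\Lambda(t_*-b)\le C\,|B|\,\Lambda(t_*).\tag{4.2}$$

Suppose that $|B|<b$. Then there is a time $t\in[t_*+b,t_*+2b]\setminus B$, and $e\cdot x(t)\le c$ at that time. Identity (3.10) for $\tilde f_i,\tilde g_j$ gives

$$\sum_j\tilde g_j*w_j(t)+\sum_{ij}\tilde h_{ij}*u_{ij}(t)-\sum_i\tilde f_i'*q_i(t)\le C.$$

Split these integrals at $t_*-b$ and $t_*$.

- The part over $[0,t_*-b]$ is at least $-C\Lambda(t_*-b)$, by (4.1).
- On $[t_*-b,t_*]$ the kernels are evaluated in $[b,t_0]$. This part is at least $C^{-1}(\Lambda(t_*)-\Lambda(t_*-b))$.
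- The part over $[t_*,t]$ is nonnegative.

Hence $\Lambda(t_*)\le C\Lambda(t_*-b)$, and (4.2) gives $|B|\ge C^{-1}$.

In all cases, $\int_\tau^{2T}1\{Y^n\ne0\}\,dt\ge|B|\ge\min\{b,C^{-1}\}$ on $\Omega^n$. By (3.7), property (2.7) fails. $\square$

## 5. Final remarks

(a) Connectivity cannot be dropped from the equivalence with statement (5) of Theorem 2.4. Place the network of the Example next to a separate, critically loaded system with one class and one station. The union has a gainful cycle. However, Proposition 3.5 applied to the second system shows that its queue cannot be removed.

(b) When the feasible allocation is not unique, the answer can depend on the choice of $\psi^*$, even for $I=J=2$. Take $\nu=(1,1)$, $\lambda=(3/2,3)$ and

$$\mu=\begin{pmatrix}1&2\\2&4\end{pmatrix},\qquad\psi^*=\begin{pmatrix}1&1/4\\0&3/4\end{pmatrix}\quad\text{or}\quad\psi^*=\begin{pmatrix}0&3/4\\1&1/4\end{pmatrix}.$$

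The prices $y=(2,1)$ and $z=(2,4)$ show that the model is critically loaded. The cycle polynomials of the two allocations are $\theta$ and $-\theta$. So the first is throughput optimal and the second is not, contrary to a claim made without proof in Section 5(b) of [8].

(c) One case is not fully characterized: the strong property (2.6) with $\tau=0$. Under Assumption 2.2, a gainful closed simple path is sufficient. It is necessary that some simple path be gainful and that some closed simple path have a positive root. These conditions coincide when $\min\{I,J\}\le2$, and when every pair is an activity. In the remaining situation, an open path acts immediately and a closed path acts only after a delay. We have no exact criterion there.

## Appendix: Proof of Lemma 3.7

Let $a_n=n^{3/4}$. Pairs $(i,j)$ below range over $\mathcal E_a$. The symbol $O_P(\sqrt n)$ denotes a process whose supremum norm on $[0,T]$, divided by $\sqrt n$, is tight. Define target populations and target cumulative inflows by

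$$\ell_{ij}=n\psi^*_{ij}+a_nv_{ij},\qquad b_{ij}(t)=\ell_{ij}(t)-\ell_{ij}(0)+\mu_{ij}\int_0^t\ell_{ij}(s)\,ds.$$

We have $b_{ij}'=n\mu_{ij}\psi^*_{ij}+a_n(v_{ij}'+\mu_{ij}v_{ij})$. By (P2) and $a_n=o(n)$, every $b_{ij}$ is nondecreasing on $[0,T]$ for large $n$. By (P1) and (P2),

$$\sum_jb_{ij}(t)=n\lambda_it-a_n\bar q_i(t),\qquad\sum_i\ell_{ij}\le n\nu_j-a_nw_j.\tag{A.1}$$

The policy has three stages.

*Release.* Arriving class-$i$ customers are held, and are released in order of arrival. The number released by time $t$ is

$$G_i(t)=\Big\lfloor\sup_{s\le t}\big(A^n_i(s)-a_n\bar q_i(s\wedge T)\big)\Big\rfloor.$$

This process is nondecreasing and right-continuous, with $0\le G_i\le A^n_i$. For $t\le T$, we have $G_i(t)=A^n_i(t)$ whenever $\bar q_i(t)=0$. Since $\sum_jb_{ij}$ is nondecreasing, (A.1) gives

$$G_i=\sum_jb_{ij}+O_P(\sqrt n).$$

*Assignment.* For each class $i$, list in increasing order the times in $[0,T]$ at which some $b_{ij}$ first reaches a positive integer, breaking ties in a fixed way. Label each item with its station $j$. Append infinitely many items labeled with one station that is basic for $i$. Send the $k$th released customer to the station labeling the $k$th item.

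The items with times at most $t$ form an initial segment of the list, and $\lfloor b_{ij}(t)\rfloor$ of them carry the label $j$. So the number $B_{ij}(t)$ of customers sent to $j$ satisfies

$$\big|B_{ij}(t)-\lfloor b_{ij}(t)\rfloor\big|\le\Big|G_i(t)-\sum_l\lfloor b_{il}(t)\rfloor\Big|.$$

Hence $B_{ij}=b_{ij}+O_P(\sqrt n)$. Distribute the initial customers among the basic pairs so that $(i,j)$ receives $n\psi^*_{ij}+O(\sqrt n)$ of them. This is possible by (2.4).

*Service.* Each station serves the customers sent to it in order, without interruption. It leaves no server idle while one of these customers waits.

These rules define a nonpreemptive SCP, by induction over the event times. Let $L_{ij}$ count the class-$i$ customers who have been sent to $j$ and have not departed, and put $\Delta=L-\ell$. By the service rule and (A.1),

$$\sum_i(L_{ij}-\Psi^n_{ij})=\Big(\sum_iL_{ij}-N^n_j\Big)^+\le\big(\|\Delta\|+c\sqrt n-a_nw_j\big)^+.\tag{A.2}$$

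Since $\int_0^T\Psi^n_{ij}\,ds\le N^n_jT$, the functional central limit theorem and (2.4) give

$$S^n_{ij}\Big(\int_0^t\Psi^n_{ij}\,ds\Big)=\mu_{ij}\int_0^t\Psi^n_{ij}\,ds+O_P(\sqrt n).$$

Consequently,

$$\Delta_{ij}(t)=O_P(\sqrt n)-\mu_{ij}\int_0^t\big(\Delta_{ij}-(L_{ij}-\Psi^n_{ij})\big)\,ds.$$

By (A.2) and (P3), $0\le L_{ij}-\Psi^n_{ij}\le\|\Delta\|+c\sqrt n$. Gronwall's inequality now yields $\Delta=O_P(\sqrt n)$.

Since $X^n_i=A^n_i-G_i+\sum_jL_{ij}$, it follows that

$$e\cdot X^n-e\cdot N^n=a_n(e\cdot q-e\cdot w)+O_P(\sqrt n).$$

On $H$ we have $q=0$, and the $w_j$ are bounded away from zero. This proves the first assertion.

If also $\bar q=0$ on $H$, no customer is held at the release stage at any time in $H$. With probability tending to one, the right side of (A.2) vanishes throughout $H$ for every $j$. On that event $Y^n=0$ on $H$. $\square$

## References

[1] Atar, R. (2005). A diffusion model of scheduling control in queueing systems with many servers. *Ann. Appl. Probab.* **15** 820–852.

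[2] Atar, R., Mandelbaum, A. and Shaikhet, G. (2006). Queueing systems with many servers: Null controllability in heavy traffic. *Ann. Appl. Probab.* **16** 1764–1804.

[3] Atar, R. and Shaikhet, G. (2009). Critically loaded queueing models that are throughput suboptimal. *Ann. Appl. Probab.* **19** 521–555.

[4] Billingsley, P. (1999). *Convergence of Probability Measures*, 2nd ed. Wiley, New York.

[5] Halfin, S. and Whitt, W. (1981). Heavy-traffic limits for queues with many exponential servers. *Oper. Res.* **29** 567–588.

[6] Harrison, J. M. and López, M. J. (1999). Heavy traffic resource pooling in parallel-server systems. *Queueing Syst.* **33** 339–368.

[7] Jeroslow, R. G. (1973). Asymptotic linear programming. *Oper. Res.* **21** 1128–1141.

[8] Shaikhet, G. (2015). Necessary condition for null controllability in many-server heavy traffic. *Ann. Appl. Probab.* **25** 406–428.

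[9] Stolyar, A. L. and Tezcan, T. (2010). Control of systems with flexible multi-server pools: A shadow routing approach. *Queueing Syst.* **66** 1–51.
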